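\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\intr}{Int}

\begin{document}
\title{Generalized Surgery and Positive Ricci Curvature without Core Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiser's surgery theorem for positive Ricci curvature glues in a sphere bundle whose base carries a core metric. We show that, for fibers of large dimension, the base can be any closed simply-connected manifold, and that simple connectivity is necessary. For positive Bakry--\'Emery Ricci curvature we prove the same surgery theorem for all fibers of dimension at least two, with no assumption on the geometry of the embedding. As applications, every closed simply-connected manifold of dimension at least five admits positive Bakry--\'Emery Ricci curvature, and a closed manifold has finite fundamental group if and only if its product with some sphere admits positive Ricci curvature.
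\end{abstract}

\maketitle

\section{Introduction and Main Results}

Every surgery of codimension at least three can be carried out within positive scalar curvature \cite{GL80,SY79}. The corresponding results for positive Ricci curvature, due to Sha--Yang \cite{SY91}, Wraith \cite{Wr98} and Reiser \cite{Re23}, need precise information on both pieces that are glued. On the side of the given manifold one assumes the following.
\begin{enumerate}
\item[(S1)] $(M^{p+q-1},g_M)$ has positive Ricci curvature.
\item[(S2)] $\iota\colon S^{p-1}(\rho)\times D^q_R(N)\hookrightarrow\intr(M)$ is an isometric embedding. Here $S^{p-1}(\rho)$ is the round sphere of radius $\rho$, and $D^q_R(N)$ is a geodesic $R$-ball in $S^q(N)$.
\end{enumerate}
The other piece comes from a linear $S^{q-1}$-bundle $\pi\colon E\to B$ over a closed $p$-manifold. Write $B_0$ for the complement of an open disc in $B$. A trivialization over the disc identifies the boundary of $\pi^{-1}(B_0)$ with $S^{p-1}\times S^{q-1}$, and we set
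\[ \hat M=\bigl(M\setminus\im(\iota)^\circ\bigr)\cup_{S^{p-1}\times S^{q-1}}\pi^{-1}(B_0). \]
For $B=S^p$ this is ordinary surgery. Following Burdick \cite{Bu19}, a metric of positive Ricci curvature is called a \emph{core metric} if there is an embedded disc of full dimension whose boundary is a round unit sphere, along which the complement of the disc is strictly convex.

\begin{theorem}[{\cite[Theorem A]{Re23}}]\label{T:REISER}
Let $p,q\geq3$ and let $B$ carry a core metric. If (S1) and (S2) hold and $\rho/N$ is smaller than a constant determined by $R/N$, the bundle and the core metric, then $\hat M$ admits a metric of positive Ricci curvature.
\end{theorem}

Core metrics are known to exist on spheres and simply-connected projective spaces, on the Wu manifold, and on various bundles, connected sums and boundaries of plumbings formed from these; see \cite{Re24} for a list. A base without positive scalar curvature, such as the K3 surface, can never occur in Theorem \ref{T:REISER}. Our main result replaces the geometric hypothesis on $B$ by a topological one.

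\begin{theoremAlph}\label{T:A}
Let $B^p$, $p\geq3$, be any closed simply-connected manifold. Then there is $q_0=q_0(B)\geq3$ with the following property. For each $q\geq q_0$ and each linear $S^{q-1}$-bundle $E\to B$ there is $\kappa=\kappa(E,R/N)>0$ such that $\hat M$ admits a metric of positive Ricci curvature whenever (S1) and (S2) hold with $\rho/N<\kappa$. On $M\setminus\im(\iota)$, away from the gluing area, this metric is a constant multiple of $g_M$.
\end{theoremAlph}

The hypothesis on $B$ is optimal: if $\pi_1(B)\neq1$, the conclusion fails for every $q\geq3$, see Remark \ref{R:SHARP}. In this language Theorem \ref{T:REISER} says that $q_0=3$ suffices when $B$ has a core metric. For other bases our proof gives no explicit bound on $q_0$, and we do not know whether $q_0=3$ always suffices.

The proof passes through \emph{weighted metrics} $(g,f)$, where $f$ is a smooth function, and their Bakry--\'Emery Ricci tensor $\Ric_f=\Ric+\Hess f$. By Lott \cite{Lo03}, if a closed manifold admits $\Ric_f>0$, then its product with a sphere of large dimension admits $\Ric>0$. Reiser and Tripaldi \cite{RT24} showed that $\Ric_f>0$ survives ordinary surgery with $p,q\geq3$, provided the central sphere is round and totally geodesic and $df$ vanishes along it. We remove these conditions and allow generalized surgeries.

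\begin{theoremAlph}\label{T:B}
Let $p,q\geq3$, let $M^{p+q-1}$ be a closed manifold with a weighted metric of $\Ric_f>0$, and let $\iota\colon S^{p-1}\times D^q\hookrightarrow M$ be any smooth embedding. Let $E$ be a linear $S^{q-1}$-bundle over any closed simply-connected $p$-manifold. Then $\hat M$ admits a weighted metric of $\Ric_f>0$, which can be chosen equal to the given one on any compact subset of $M\setminus\im(\iota)$.
\end{theoremAlph}

Thus in the weighted version of Theorem \ref{T:REISER} one needs neither (S2), nor the constant $\kappa$, nor the core metric. Both theorems rest on a result about handles.

\begin{definition}
A weighted metric on a compact manifold is \emph{admissible} if $\Ric_f>0$ and the boundary, which may be empty, has positive definite second fundamental form. No boundary condition is imposed on $f$.
\end{definition}

\begin{theoremAlph}\label{T:C}
Let $X'$ be obtained from a compact manifold $X$ by attaching a handle of index $k\geq3$. Then $X$ has an admissible weighted metric if and only if $X'$ has one. In both directions the new weighted metric can be chosen equal to the given one on any compact set $K\subseteq\intr(X)$.
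\end{theoremAlph}

There is no restriction on the codimension of the handle. This is why the index-theoretic obstructions to positive scalar curvature play no role in the following applications. A \emph{weighted core metric} \cite{RT24} is a weighted metric of $\Ric_f>0$ containing a round unit hemisphere of full dimension on which $f$ is constant.

\begin{theoremAlph}\label{T:D}
Let $Y^n$, $n\geq5$, be a compact connected manifold.
\begin{enumerate}
\item If $Y$ is closed and simply-connected, then it admits a weighted core metric.
\item If $\pi_1(Y)\cong\pi_1(Z)$ for a closed connected manifold $Z$ of dimension at most $n-2$ that admits $\Ric_f>0$, then $Y$ has an admissible weighted metric.
\end{enumerate}
\end{theoremAlph}

The closest earlier results are those of Reiser and Tripaldi \cite{RT24}, who obtained $\Ric_f>0$ on all closed simply-connected spin $5$-manifolds and on certain highly-connected manifolds, and of Li \cite{Li26}, who constructed weighted core metrics on all homotopy spheres of dimension at least $7$. Returning to Riemannian metrics, we obtain a stable converse to the theorem of Bonnet--Myers.

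\begin{theoremAlph}\label{T:E}
For a closed connected manifold $B$ the following are equivalent.
\begin{enumerate}
\item $\pi_1(B)$ is finite.
\item $B\times S^m$ admits a metric of positive Ricci curvature for some $m$.
\item For all sufficiently large $m$, the total space of every linear $S^m$-bundle over $B$ admits a metric of positive Ricci curvature.
\end{enumerate}
If $B$ is simply-connected, the metrics in (3) can be chosen to be core metrics.
\end{theoremAlph}

Section \ref{S:PREL} collects curvature formulas and the gluing results we quote. Section \ref{S:C} contains the two constructions that prove Theorem \ref{T:C}. In Section \ref{S:AB} we deduce Theorems \ref{T:A} and \ref{T:B}, and in Section \ref{S:APP} Theorems \ref{T:D} and \ref{T:E}.

\section{Preliminaries}\label{S:PREL}

All manifolds and maps are smooth, and $ds_m^2$ is the round metric of radius $1$ on $S^m$. On a boundary with outward unit normal $\nu$ we put $\II(v,w)=g(\nabla_v\nu,w)$ and $H_f=\operatorname{tr}\II-\nu(f)$.

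\subsection{Weighted Metrics}\label{SS:WEIGHTED}

Under a conformal change $\tilde g=e^{2u}g$ we have
\begin{align}
\tilde\II&=e^u\bigl(\II+\nu(u)g\bigr),\label{EQ:CONF_II}\\
\Hess_{\tilde g}\phi&=\Hess_g\phi-du\otimes d\phi-d\phi\otimes du+g(\nabla u,\nabla\phi)g.\label{EQ:CONF_HESS}
\end{align}
We will use two standard modifications of a compact boundary.

\emph{Perturbation.} Suppose that $\II\geq0$. Let $u$ be a small multiple of a function that vanishes on the boundary and outside a thin collar and has positive normal derivative. By \eqref{EQ:CONF_II} we obtain $\II>0$. The metric on the boundary is unchanged, and $\Ric_f>0$ persists.

\emph{Rounding.} Suppose that two faces of a manifold with corners meet transversally and that both have $\II>0$. Near the corner write the manifold as $\{\psi_1\leq0,\psi_2\leq0\}$. After replacing $\psi_i$ by $\psi_i+L\psi_i^2$ with $L$ large, both functions have positive definite Hessian near the corner. The same then holds for a regularized maximum of $\psi_1$ and $\psi_2$. Its zero sublevel set rounds the corner with $\II>0$.

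Next consider a metric $dt^2+\alpha(t)^2|dx|^2+\beta(t)^2ds_{k-1}^2$, where $x\in\R^l$, with a weight $F(t)$. The weighted mean curvature of a slice with respect to $\partial_t$ is
\[ H=l\frac{\alpha'}{\alpha}+(k-1)\frac{\beta'}{\beta}-F'. \]
The tensor $\Ric_F$ is diagonal, and its eigenvalues in the directions of $\partial_t$, $\R^l$ and $S^{k-1}$ are, in this order,
\begin{equation}\label{EQ:WARP}
\begin{gathered}
-H'-l\Bigl(\frac{\alpha'}{\alpha}\Bigr)^2-(k-1)\Bigl(\frac{\beta'}{\beta}\Bigr)^2,\\
-\Bigl(\frac{\alpha'}{\alpha}\Bigr)'-H\frac{\alpha'}{\alpha},\qquad\quad
\frac{k-2}{\beta^2}-\Bigl(\frac{\beta'}{\beta}\Bigr)'-H\frac{\beta'}{\beta}.
\end{gathered}
\end{equation}

\subsection{Gluing and Core Metrics}

\begin{theorem}[{\cite{Pe97}, \cite[Theorem A]{RT24}}]\label{T:GLUE}
Let two weighted manifolds with $\Ric_f>0$ be glued by an isometry of compact boundary components under which the weights agree. Suppose that the sum of the second fundamental forms and the sum of the weighted mean curvatures are both non-negative. Then the union has a weighted metric of $\Ric_f>0$ that equals the given ones outside an arbitrarily small neighborhood of the gluing area. The same statement holds for Riemannian metrics of $\Ric>0$.
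\end{theorem}

The proof of Theorem \ref{T:REISER} uses the piece $\pi^{-1}(B_0)$ only through its boundary data, and therefore gives the following.

\begin{proposition}[{\cite[Section 3]{Re23}}]\label{P:NECK}
Let $p,q\geq3$. Let $V$ be a compact manifold of positive Ricci curvature whose boundary is a Riemannian product $S^{p-1}\times S^{q-1}$ of round spheres with $\II\geq0$. Then there is $\kappa=\kappa(V,R/N)>0$ such that, under (S1) and (S2) with $\rho/N<\kappa$, the manifold $(M\setminus\im(\iota)^\circ)\cup_\partial V$ has a metric of positive Ricci curvature. Away from the gluing area it is a constant multiple of the given metric on each piece.
\end{proposition}

Indeed, after scaling and perturbing, $\partial V$ has metric $ds_{p-1}^2+r^2ds_{q-1}^2$ and principal curvatures at least some $\lambda>0$. For all $\lambda,r>0$, \cite[Section 3.3]{Re23} provides a cylinder of positive Ricci curvature with the boundary conditions \cite[(3.5)--(3.8)]{Re23}. These allow one to apply Theorem \ref{T:GLUE} at both ends.

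\begin{proposition}\label{P:CORES}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem B]{Re24})} The total space of a linear $S^m$-bundle over $S^2$, $m\geq2$, has a core metric.
\item \textup{(Burdick \cite{Bu20}; see \cite[Proposition 4.1]{Re23})} Let $j,m\geq3$ and $L>1$. For every sufficiently small $\eta>0$ there is a core metric on $D^j\times S^m$ with boundary metric $L^2ds_{j-1}^2+ds_m^2$ and principal curvatures at least $-\eta$.
\end{enumerate}
\end{proposition}

From now on $C^j$ denotes a closed geodesic ball of radius $2\pi/3$ in the unit sphere $S^j$. The next statement is the way item (2) is used in \cite{Bu20,Re23}.

\begin{corollary}\label{C:REPLACE}
Let $j,m\geq3$ and $0<r<1/2$. The product metric on $C^j\times S^m(r)$ can be changed, away from the boundary, into a constant multiple of a core metric.
\end{corollary}
\begin{proof}
Remove the part lying over the concentric open ball of radius $3\pi/5$. The new boundary has $\II\geq0$, and $\II>0$ after a perturbation. By Theorem \ref{T:GLUE} we can fill it with the metric of Proposition \ref{P:CORES}(2), scaled by $r$, where $L=\sin(3\pi/5)/r$ and $\eta$ is small.
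\end{proof}

\subsection{Metrics on Sphere Bundles}\label{SS:BUNDLES}

Let $\xi$ be a Euclidean vector bundle of rank $m+1$ over $(X,g)$, with a metric connection of curvature $\Omega$. We write $S(\xi)$ and $D(\xi)$ for its sphere and disc bundles. A function $\beta\colon X\to(0,\infty)$ determines a connection metric on $S(\xi)$ with round fibers of radius $\beta$. If $\Omega=0$, its Ricci tensor has horizontal and vertical parts
\begin{equation}\label{EQ:BUNDLE}
\Ric_g-m\frac{\Hess\beta}{\beta}\qquad\text{and}\qquad (m-1)\frac{1-|\nabla\beta|^2}{\beta^2}-\frac{\Delta\beta}{\beta}.
\end{equation}
In general, by the submersion formulas \cite[9.36]{Be87}, the components in an orthonormal frame differ from these by
\begin{equation}\label{EQ:ERROR}
O\bigl(\beta^2|\Omega|^2+\beta|\nabla\Omega|+|\Omega(\nabla\beta,\cdot)|\bigr).
\end{equation}
Given a weight $f$, we denote by $g_r$ the connection metric with $\beta=re^{-f/m}$. The horizontal term in \eqref{EQ:BUNDLE} is then $\Ric_f-\frac1m df\otimes df$, the vertical term tends to infinity as $r\to0$, and \eqref{EQ:ERROR} is $O(r)$. This gives the following known fact.

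\begin{proposition}[{\cite{Lo03}, \cite[Appendix A]{RT24}}]\label{P:LOTT}
If $X$ is compact with $\Ric_f>0$, then there is $m_0=m_0(g,f)$ such that, for every $m\geq m_0$ and every $\xi$ as above, $g_r$ has positive Ricci curvature for all sufficiently small $r$.
\end{proposition}

\section{Proof of Theorem \ref{T:C}}\label{S:C}

Throughout this section $n=\dim X$, $k\geq3$ and $l=n-k\geq0$. When $l=0$, everything that refers to the factor $D^l$ is to be omitted.

\subsection{Collars and caps}\label{SS:COLLAR}

On a cylinder with strictly expanding slices, a steep convex weight outweighs any Ricci curvature. The cost is a very negative weighted mean curvature at the end, which has to be absorbed by a cap. Li \cite{Li26} used this mechanism for twisted spheres, that is, for a handle of top index. We set up the two ingredients in the form we need, and then localize the construction around a handle of arbitrary index.

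Let $(g,f)$ be admissible on $X$ and let $K\subseteq\intr(X)$ be compact. On a thin collar $[-\tau,0]\times\partial X$ disjoint from $K$ we have $g=dt^2+\gamma_t$ with $\partial_t\gamma_t>0$. Put $X^+=X\cup([0,2]\times\partial X)$. Fix a smooth function $\theta(t)$ that vanishes for $t\leq-\tau/2$ and has $\theta',\theta''>0$ for $t>-\tau/2$, and regard it as a function on $X^+$.

\begin{lemma}\label{L:COLLAR}
Let $\bar\gamma$ be any metric on $\partial X$. For large $c$ the pair $(g,f)$ extends to $X^+$ so that $g=dt^2+c^2t^2\bar\gamma$ and $f=0$ for $t\geq1$, and so that $\Hess\theta$ is non-negative on $X^+$ and positive definite for $t\geq0$.
\end{lemma}
\begin{proof}
Extend $f$ by a cutoff. Extend $\gamma_t$ to a smooth family of metrics $\tilde\gamma_t$, $t\leq2$, and choose $\tau'\in(0,1)$ with $\partial_t\tilde\gamma_t>0$ for $t\leq\tau'$. Let $\chi_0(t)\in[0,1]$ be a cutoff equal to $1$ for $t\leq\tau'$ and to $0$ for $t\geq1$. Let $\omega(t)$ vanish for $t\leq0$, have $\omega'>0$ for $t>0$, and equal $t^2$ for $t\geq1$. For large $c$ the metrics $\gamma_t=\chi_0\tilde\gamma_t+c^2\omega\bar\gamma$ satisfy $\partial_t\gamma_t>0$. The claim follows from $\Hess\theta=\theta''dt^2+\frac12\theta'\partial_t\gamma_t$.
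\end{proof}

In particular $(g,f+\Lambda\theta)$ is admissible on $X^+\cong X$ for large $\Lambda$. So we can always make the weight constant on the boundary without changing anything on $K$.

For a disc, the next lemma is essentially Li's cap construction \cite{Li26}. We use a paraboloid, imitating the shape of the Bryant soliton.

\begin{lemma}\label{L:CAP}
Let $Q^k$ be a closed manifold with a core metric, and let $Q_0$ be the complement of the interior of the distinguished disc. For every $H_0>0$ there is a weighted metric on $Q_0$ with $\Ric_f>0$ whose boundary is the round unit sphere, with $f$ constant, $\II>0$ and $H_f\geq H_0$ along it.
\end{lemma}
\begin{proof}
Consider $dt^2+\beta^2ds_{k-1}^2$ with $\beta'=(1+\beta^2)^{-1/2}$ and weight $F=-\vartheta\beta^2/2$, where $0<\vartheta\leq1$. By \eqref{EQ:WARP} the radial and spherical eigenvalues of $\Ric_F$ are
\[ \frac{k-1-\vartheta}{(1+\beta^2)^2}\qquad\text{and}\qquad\frac{1}{(1+\beta^2)^2}+\frac{k-2-\vartheta}{1+\beta^2}. \]
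Both are positive since $k\geq3$. Moreover, $H=(k-1)\beta'/\beta+\vartheta\beta\beta'$.

Let $\lambda>0$ bound the principal curvatures of $\partial Q_0$ from below. Choose $\beta_0>0$ with $(1+\beta_0^2)^{-1/2}\leq\lambda/2$ and put $\vartheta=\min(1,\lambda/\beta_0)$. Scale $Q_0$ by $\beta_0$, give it the constant weight $-\vartheta\beta_0^2/2$, and attach the annulus $\{\beta_0\leq\beta\leq\beta_1\}$. At the gluing area the second fundamental forms add up to at least $\lambda/(2\beta_0)$ times the metric. Since $\beta\beta'<1$, the weighted mean curvatures add up to at least $(k-1)\lambda/(2\beta_0)-\vartheta\geq0$. So Theorem \ref{T:GLUE} applies. After scaling by $1/\beta_1$, the outer boundary has $H_f\geq\vartheta\beta_1^2(1+\beta_1^2)^{-1/2}$, which tends to infinity with $\beta_1$.
\end{proof}

\subsection{Attaching a handle}

The case $Q=S^k$ of the following proposition is one direction of Theorem \ref{T:C}.

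\begin{proposition}\label{P:ATTACH}
Let $(g,f)$ be admissible on $X$, let $K\subseteq\intr(X)$ be compact and let $Q_0$ be as in Lemma \ref{L:CAP}. Let $X'$ be obtained by attaching $Q_0\times D^l$ along any embedding $S^{k-1}\times D^l\hookrightarrow\partial X$. Then $X'$ has an admissible weighted metric equal to $(g,f)$ on $K$.
\end{proposition}

\begin{proof}
We first build a thin tube over the attaching sphere together with a convex function $\phi$, and then make the boundary convex. In these two steps we pay no attention to the Ricci curvature, which is corrected afterwards by a multiple of $\phi$.

\emph{Step 1: the tube.} Let $y$ be the coordinate on $D^l$. Choose a metric $\bar\gamma$ and a function $\sigma$ on $\partial X$ that equal $ds_{k-1}^2+|dy|^2$ and $|y|^2$ on the attaching region. Apply Lemma \ref{L:COLLAR} and add $[2,4]\times S^{k-1}\times D^l$ to $X^+$. We continue the metric by
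\[ g=dt^2+c^2t^2ds_{k-1}^2+b(t)^2|dy|^2, \]
where $b$ is smooth and non-decreasing, equals $ct$ on $[1,2]$ and is constant on $[3,4]$. We continue $f$ by zero. Put
\[ \phi=\theta(t)+\varepsilon\chi(t)\sigma, \]
where $\chi$ is a cutoff with $\chi=0$ for $t\leq0$ and $\chi=1$ for $t\geq1$. Then $\Hess\phi\geq0$ on $X$, and we fix $\varepsilon>0$ so small that $\Hess\phi>0$ on $[0,2]\times\partial X$. Along $\{y=0,\ 1\leq t\leq4\}$ we have
\[ \Hess\phi=\theta''dt^2+\theta'c^2t\,ds_{k-1}^2+(\theta'bb'+2\varepsilon)|dy|^2>0. \]
Hence there is $\delta\in(0,\frac12)$ with $\Hess\phi>0$ on $\{|y|\leq2\delta,\ 1\leq t\leq4\}$.

Let $X_1$ be the union of $X$, $[0,\frac32]\times\partial X$ and $\{|y|\leq\delta,\ \frac32\leq t\leq4\}$. We fill in its concave corner within $\{\frac32\leq t\leq2,\ \delta\leq|y|\leq2\delta\}$, using a curve in the $(t,|y|)$-plane, so that the outward normal is a non-negative combination of $\partial_t$ and $\partial_{|y|}$. The boundary of $X_1$ consists of the face $\{t=4\}$ and a smooth hypersurface $S$. By construction $\nu(\phi)>0$ on $S$. On $S\cap\{t\geq2\}$, which is given by $|y|=\delta$, we have $\II=b\delta\,ds_{l-1}^2\geq0$.

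\emph{Step 2: making $S$ convex.} Choose a smooth function $A(t)\geq0$ that is a large constant for $t\leq2$ and vanishes for $t\geq\frac52$, such that $\II+Ag\geq0$ on $S$. Note that $\nu(A)=0$ on $S$. Let $z\leq0$ be the signed distance to $S$, which is smooth near $S\cap\{t\leq3\}$. Consider
\[ T=d\phi(\nabla z)\,g-dz\otimes d\phi-d\phi\otimes dz+L\,dz\otimes dz. \]
Since $\nu(\phi)>0$, the restriction of $T$ to $\ker dz$ is positive definite along $S$. We can therefore fix $L$ so large that $T>0$ near $S\cap\{t\leq3\}$.

Let $\zeta\colon(-\infty,0]\to\R$ be smooth, with $\zeta=0$ on $(-\infty,-1]$, $\zeta''\geq0$ and $\zeta''(0)=1$. For small $\lambda>0$ set
\[ u=\lambda A\zeta'(z/\lambda),\qquad w=\lambda^2LA\zeta(z/\lambda),\qquad \tilde g=e^{2u}g,\qquad\tilde\phi=\phi+w. \]
The functions $u$ and $w$ are supported in $\{1<t<3\}$. Uniformly as $\lambda\to0$, we have $dw=O(\lambda)$ and
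\[ du=A\zeta''(z/\lambda)\,dz+O(\lambda),\qquad \Hess_gw=LA\zeta''(z/\lambda)\,dz\otimes dz+O(\lambda). \]
Thus \eqref{EQ:CONF_HESS} gives
\[ \Hess_{\tilde g}\tilde\phi=\Hess_g\phi+A\zeta''(z/\lambda)\,T+O(\lambda). \]
Fix $\lambda$ so small that this is positive definite on $X_1\cap\{t\geq0\}$. On $S$ we have $\nu(u)=A$, so $\tilde\II\geq0$ by \eqref{EQ:CONF_II}.

\emph{Step 3: the weight and the cap.} The weighted Ricci tensor of $(\tilde g,f+\Lambda\tilde\phi)$ is
\[ \Ric_{\tilde g}+\Hess_{\tilde g}f+\Lambda\Hess_{\tilde g}\tilde\phi. \]
It is positive on $X$ for every $\Lambda\geq0$, and positive on the compact set $X_1\cap\{t\geq0\}$ for large $\Lambda$. Fix such a $\Lambda>0$. On $\{t\geq3\}$ the weighted metric is the product of
\[ \bigl([3,4]\times S^{k-1},\ dt^2+c^2t^2ds_{k-1}^2,\ \Lambda\theta\bigr)\quad\text{and}\quad\bigl(\{|y|\leq\delta\},\ b^2|dy|^2,\ \Lambda\varepsilon|y|^2\bigr), \]
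and both factors have positive weighted Ricci curvature. The end $t=4$ of the first factor is round, with constant weight, $\II>0$ and weighted mean curvature at least $-\Lambda\theta'(4)$. Apply Lemma \ref{L:CAP} with $H_0=4c\Lambda\theta'(4)$, scale by $4c$, and add a suitable constant to the weight. By Theorem \ref{T:GLUE} we can close this end with $Q_0$, keeping the first factor unchanged near $t=3$.

Taking the product with the second factor again, we obtain a weighted metric of $\Ric_f>0$ on $X'$. The new part $\{|y|=\delta\}$ of the boundary has $\II\geq0$. A perturbation as in Subsection \ref{SS:WEIGHTED} completes the proof.
\end{proof}

\subsection{Removing a handle}

For the converse we must remove a neighborhood of the cocore, which has codimension $k$. As in the surgery construction of Schoen and Yau \cite{SY79}, we stretch the metric by a superharmonic function with a pole along the submanifold. The resulting negative radial curvature is offset by the weight, as is done near a point in \cite{HNW23,RT24}. We begin with a flat model. Put $\varepsilon=1/(2\sqrt n)$ and
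\[ \Theta(u)=(l\varepsilon+k-2)u+\tfrac14u^2. \]

\begin{lemma}\label{L:MODEL}
On $\R^l\times(\R^k\setminus\{0\})$ let $r=|y|$ and $u=\mu r^{-1/2}$, where $\mu>0$, and consider
\[ G_0=e^{2\varepsilon u}|dx|^2+e^{2u}|dy|^2,\qquad F_0=\Theta(u). \]
There are $u_1>2$ and $c_1>0$, depending only on $k$ and $l$, such that
\[ \Ric_{F_0}\geq c_1ur^{-2}\bigl(|dx|^2+|dy|^2\bigr)\qquad\text{on }\{u\leq u_1\}, \]
and the boundary of $\{u\leq u_1\}$ has $\II>0$.
\end{lemma}
\begin{proof}
Use \eqref{EQ:WARP} with $\alpha=e^{\varepsilon u}$ and $\beta=re^u$, where $t$ is arc length in the direction of decreasing $r$. Then $\partial_t=-\beta^{-1}r\partial_r$. With $a=u/2$ we find
\[ \beta a'=\frac a2,\qquad \beta'=a-1,\qquad\beta\frac{\alpha'}{\alpha}=\varepsilon a,\qquad\beta H=a-a^2-(k-1). \]
The three eigenvalues in \eqref{EQ:WARP}, multiplied by $\beta^2/a$, are therefore
\begin{gather*}
a-\tfrac12+(1-a)(k-2+a)-l\varepsilon^2a,\\
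\varepsilon\bigl(k-\tfrac52+a^2\bigr),\qquad\quad k-\tfrac52-a(1-a).
\end{gather*}
Since $k\geq3$ and $l\varepsilon^2\leq\frac14$, for $a\in[0,1]$ they are at least $\frac14$, $\frac\varepsilon2$ and $\frac14$, respectively. By continuity they are positive on $[0,a_1]$ for some $a_1>1$. This proves the estimate with $u_1=2a_1$. The outward normal of $\{u\leq u_1\}$ is $\partial_t$, so the principal curvatures are $\varepsilon a_1/\beta$ and $(a_1-1)/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
In view of Proposition \ref{P:ATTACH}, we may assume that $(g,f)$ is admissible on $X'$. Let $\Sigma\cong D^l$ be the cocore of the handle. The complement of a thin tubular neighborhood of $\Sigma$, with corners rounded, is diffeomorphic to $X$ by a map that is the identity on $K$.

After an isotopy, $\Sigma$ is a product in a geodesic collar of $\partial X'$. An orthonormal frame of its normal bundle then gives a tubular neighborhood $\Sigma\times D^k$, with $D^k$ a small disc, that is disjoint from $K$, meets $\partial X'$ in $\partial\Sigma\times D^k$, and satisfies $g=g_\Sigma+|dy|^2$ at the points of $\Sigma\times\{0\}$. Here $g_\Sigma$ is the induced metric on $\Sigma$. (One can use the exponential map of an auxiliary metric that is a product on the collar.)

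Choose a function $\psi$ on $\Sigma$ that vanishes on $\partial\Sigma$ and has positive outward derivative there. Write $r=|y|$. For constants $A\geq0$, $r_0>0$ and $\lambda>0$, to be fixed in this order, define
\begin{gather*}
u=\chi(r)\,e^{A\psi(x)}(\lambda/r)^{1/2},\\
G=g+(e^{2\varepsilon u}-1)g_\Sigma+(e^{2u}-1)|dy|^2,\qquad F=f+\Theta(u).
\end{gather*}
Here $\chi\geq0$ is a cutoff equal to $1$ for $r\leq r_0$ and to $0$ for $r\geq2r_0$. We show that $(G,F)$ is admissible on $\{u\leq u_1\}\subseteq X'\setminus\Sigma$ after rounding.

\emph{Step 1: comparison with the model.} Consider a point $(x_0,y_0)$ with $r=|y_0|\leq r_0$ and $\mu=u(x_0,y_0)\leq u_1$. Starting from a fixed finite atlas of $\Sigma$, make an affine change of coordinates so that $x_0=0$ and $g_\Sigma$ is Euclidean at $x_0$. If $x_0\in\partial\Sigma$, the boundary is a hyperplane in these coordinates. Substitute $(x,y)=(r\bar x,r\bar y)$. Then
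\[ u=\mu|\bar y|^{-1/2}e^{A(\psi-\psi(x_0))}. \]
Let $J$ be the collection of the $2$-jets at $(0,y_0/r)$, in the coordinates $(\bar x,\bar y)$, of
\[ r^{-2}g,\qquad r^{-2}g_\Sigma,\qquad f-f(x_0,y_0),\qquad A(\psi-\psi(x_0)). \]
Let $J_0$ be the corresponding collection for $|d\bar x|^2+|d\bar y|^2$, $|d\bar x|^2$, $0$ and $0$. We have $g-g_\Sigma-|dy|^2=O(r)$, and each derivative in the new coordinates contributes a factor $r$. Hence $|J-J_0|=O(r)$, uniformly in the point and in $\lambda$.

Let $\Phi$ be the coefficient matrix, in the new coordinates, of the weighted Ricci tensor of $(r^{-2}G,F)$, or of the second fundamental form of $\partial X'$ for $r^{-2}G$. It is a smooth function of $J$ near $J_0$, of $\mu\in[0,u_1]$ and of $y_0/r\in S^{k-1}$. Its value for $\mu=0$ is the same quantity for $(r^{-2}g,f)$. Bounding the mixed derivative $\partial_J\partial_\mu\Phi$ on a compact set, we obtain for small $r$
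\begin{equation}\label{EQ:COMPARE}
\bigl|\Phi(J,\mu)-\Phi(J,0)-\Phi(J_0,\mu)+\Phi(J_0,0)\bigr|\leq C_A\,r\mu.
\end{equation}
The constant $C_A$ and the required bound on $r$ depend on $A$, but not on $\lambda$ or $r_0$. The value $\Phi(J_0,\mu)$ is that of the model in Lemma \ref{L:MODEL} at $|\bar y|=1$.

\emph{Step 2: the old boundary.} First take $A=0$. In the model, the product of a hyperplane of $\R^l$ with $\R^k\setminus\{0\}$ is totally geodesic for every $\mu$. The rescaling multiplies the coefficients of the second fundamental form by $r$. So \eqref{EQ:COMPARE} gives $\II_G\geq\II_g-C_2u\,g$ on $\partial X'\cap\{u\leq u_1\}$ for small $r$, with a fixed constant $C_2$.

Now let $A$ be arbitrary. Along $\partial X'$ this leaves $u$ and $G$ unchanged and adds $Au\,d\psi$ to $du$. By the Koszul formula, $\II_G$ increases by the restriction to the boundary of
\[ Au\,\nu(\psi)\bigl(\varepsilon e^{2\varepsilon u}g_\Sigma+e^{2u}|dy|^2\bigr). \]
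Since $G$ and $g$ are uniformly equivalent on $\{u\leq u_1\}$, this is at least $c_2Au\,g$, where $c_2>0$ is independent of $A$ and $\lambda$. Fix $A\geq C_2/c_2$. Then $\II_G\geq\II_g>0$ on $\partial X'\cap\{u\leq u_1,\ r\leq r_0\}$, provided $r_0$ is small.

\emph{Step 3: the curvature.} For the weighted Ricci tensor we have $\Phi(J,0)>0$ by assumption, $\Phi(J_0,0)=0$, and $\Phi(J_0,\mu)\geq c_1\mu\,\mathrm{Id}$ by Lemma \ref{L:MODEL}. Thus \eqref{EQ:COMPARE} yields
\[ \Phi(J,\mu)>(c_1-C_Ar)\mu\,\mathrm{Id}. \]
Fix $r_0<c_1/C_A$, small enough for the preceding steps. Then $\Ric_F>0$ on $\{u\leq u_1,\ r\leq r_0\}$ for every $\lambda$. On $\{r\geq r_0\}$ the pair $(G,F)$ converges smoothly to $(g,f)$ as $\lambda\to0$. Hence $\Ric_F>0$ and $\II_G>0$ hold there for small $\lambda$.

\emph{Step 4: the new boundary.} For small $\lambda$ the face $\{u=u_1\}$ is the tube $r=\lambda e^{2A\psi}/u_1^2$, which is transversal to $\partial X'$. Along it $J\to J_0$ uniformly as $\lambda\to0$. Its rescaled second fundamental form therefore converges to that of the model, which is positive definite. Fix $\lambda$ small and round the corner as in Subsection \ref{SS:WEIGHTED}.
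\end{proof}

\section{Proof of Theorems \ref{T:A} and \ref{T:B}}\label{S:AB}

Theorem \ref{T:C} does not cover handles of index $2$. Trivially attached ones can nevertheless be reached by attaching more than is needed and then removing the excess.

\begin{proposition}\label{P:COBORDISM}
Let $X^n$, $n\geq5$, have connected boundary and an admissible weighted metric, and let $K\subseteq\intr(X)$ be compact. Let $W^n$ be a compact connected manifold that has $\partial X$ as a boundary component. If $\pi_1(\partial X)\to\pi_1(W)$ is an isomorphism, then $X\cup W$ has an admissible weighted metric equal to the given one on $K$.
\end{proposition}
\begin{proof}
The pair $(W,\partial X)$ is $1$-connected and $n\geq5$. By handle trading \cite[Theorem 3]{Wa71}, $W$ is built on $\partial X$ from handles of index at least $2$, attached in order of index. Let $X_2$ be the union of $X$ and the $2$-handles. By Theorem \ref{T:C} it suffices to treat $X_2$.

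The attaching circles are null-homotopic in $W$, hence in $\partial X$. Since $\dim\partial X\geq4$, they can be isotoped to standard circles in disjoint balls. Therefore $X_2$ is a boundary connected sum
\[ X_2\cong X\,\natural\,D(\xi_1)\,\natural\cdots\natural\,D(\xi_s), \]
where the $\xi_i$ are vector bundles of rank $n-2$ over $S^2$. Let $Q_i=S(\xi_i\oplus\R)$ be the double of $D(\xi_i)$. The complement of an open disc in $Q_i$ is $D(\xi_i)$ with one handle of index $n-2$ attached. It follows that the interior connected sum
\[ X''=X\#Q_1\#\cdots\#Q_s, \]
formed in a collar disjoint from $K$, is obtained from $X_2$ by attaching handles of index $n-2\geq3$.

Now remove $s$ open discs from $X$, using Theorem \ref{T:C} with $k=n$. Each $Q_i$ has a core metric by Proposition \ref{P:CORES}(1). So Proposition \ref{P:ATTACH} with $k=n$ gives an admissible weighted metric on $X''$. Finally, remove the $(n-2)$-handles by Theorem \ref{T:C} to obtain one on $X_2$. None of these steps changes the weighted metric on $K$.
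\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Let $n=p+q-1\geq5$ and $X=M\setminus\im(\iota)^\circ$. Then $M$ is obtained from $X$ by attaching a $q$-handle and an $n$-handle. By Theorem \ref{T:C}, $X$ has an admissible weighted metric that equals the given one on the prescribed compact set. Both $\partial X=S^{p-1}\times S^{q-1}$ and $W=\pi^{-1}(B_0)$ are simply-connected, so Proposition \ref{P:COBORDISM} applies.
\end{proof}

The same proof allows any compact simply-connected manifold with boundary $S^{p-1}\times S^{q-1}$ in place of $\pi^{-1}(B_0)$.

To return to Riemannian metrics we need a version of Proposition \ref{P:LOTT} in which the fibers close up over the boundary. Note that $\partial D(\xi)=S(\xi)\cup D(\xi|_{\partial X})$ is a closed manifold.

\begin{lemma}\label{L:CLOSE}
Let $(g,f)$ be admissible on $X$ and let $K\subseteq\intr(X)$ be compact. There is $m_0$ with the following property. If $m\geq m_0$ and $\xi$ is a Euclidean vector bundle of rank $m+1$ over $X$ with a metric connection, then, for all small $r$, the manifold $\partial D(\xi)$ has a metric of positive Ricci curvature that equals $g_r$ over $K$.
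\end{lemma}
\begin{proof}
By the observation after Lemma \ref{L:COLLAR}, we may assume that $f$ has a constant value $f_0$ on $\partial X$. Take $m_0\geq2$ as in Proposition \ref{P:LOTT}, so that $g_r$ has positive Ricci curvature on $S(\xi)$. Let $\gamma$ be the metric on $\partial X$ and choose $\lambda>0$ with $\II\geq\lambda\gamma$. Up to terms of order $r$, the second fundamental form of $\partial S(\xi)$ is block diagonal. It is at least $\lambda$ in horizontal directions, and it equals $-\nu(f)/m$ in vertical directions.

Choose $L>0$ with $\Ric_\gamma+2L\gamma>0$. Put $\delta=\sqrt2\,re^{-f_0/m}$ and $t_0=\pi\delta/4$. On $D(\xi|_{\partial X})$, with radial coordinate $t\in[0,t_0]$, take the connection metric
\[ dt^2+h(t)^2\gamma+\beta(t)^2ds_m^2,\qquad h=e^{L(t_0^2-t^2)},\quad\beta=\delta\sin(t/\delta). \]
It is smooth at $t=0$ and matches the boundary metric of $S(\xi)$ at $t=t_0$.

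We estimate its Ricci curvatures as $r\to0$. The connection is pulled back from $\partial X$, so $\Omega(\nabla\beta,\cdot)=0$ and the error \eqref{EQ:ERROR} is $O(\delta)$. In the directions of the fiber discs the Ricci curvatures are $m\delta^{-2}+O(1)$. In horizontal directions the term $-mh'\beta'/(h\beta)$ is non-negative, while $h\to1$, $h'\to0$ and $-h''/h\to2L$ uniformly. So the horizontal part is at least $\Ric_\gamma+2L\gamma-o(1)$. Hence the Ricci curvature is positive for small $r$.

At $t=t_0$ the principal curvatures are $1/\delta$ in vertical directions and $-2Lt_0$ in horizontal directions. For small $r$ the two second fundamental forms thus have positive sum, and Theorem \ref{T:GLUE} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
By Proposition \ref{P:NECK} it suffices to find a metric of positive Ricci curvature on $\pi^{-1}(B_0)$ whose boundary is a product of round spheres with $\II\geq0$.

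Let $Y=B_0\times D^2$, with corners rounded. Its dimension is $p+2\geq5$. Fix a collar $S^{p-1}\times[0,1)$ of $\partial B_0$ and a disc $D^3\subseteq(0,1)\times\intr(D^2)$, and set
\[ X=S^{p-1}\times D^3\subseteq\intr(Y). \]
The product of unit spheres $S^{p-1}\times S^3$ has positive Ricci curvature and is obtained from $X$ by attaching handles of index $3$ and $p+2$. Identify $D^3$ with a ball of radius $3\pi/4$ in $S^3$. By Theorem \ref{T:C}, $X$ has an admissible weighted metric that is the product metric with $f=0$ on $K=S^{p-1}\times C^3$.

The manifold $Y$ is simply-connected, and $X$ is a tubular neighborhood of a sphere of codimension $3$. So $Y\setminus X^\circ$ is simply-connected, as is $\partial X=S^{p-1}\times S^2$. By Proposition \ref{P:COBORDISM}, $Y$ has an admissible weighted metric with the same form on $K$. Let $m_0\geq3$ be as in Lemma \ref{L:CLOSE} for $Y$ and $K$, and put
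\[ q_0=\max(m_0+3,\ p+2). \]
This number depends only on choices made for $B$.

Let $q\geq q_0$ and $m=q-3$. Since $q-2\geq p$, we can write $E=S(\xi\oplus\R^2)$, where $\xi$ has rank $m+1$. Trivialize $\xi$ over the union of the removed disc and the collar. Let $\xi_Y$ be the pullback of $\xi$ to $Y$, with a connection that is trivial over $K$. Since $D(\xi_Y)\cong D((\xi\oplus\R^2)|_{B_0})$, we have
\[ P:=\partial D(\xi_Y)\cong\pi^{-1}(B_0)\cup(S^{p-1}\times D^q). \]
The part of $P$ over the collar is $S^{p-1}\times U$, where
\[ U=(\{0\}\times D^q)\cup([0,1)\times S^{q-1})\cong\R^q. \]
Lemma \ref{L:CLOSE} gives a metric of positive Ricci curvature on $P$ that contains the Riemannian product $S^{p-1}\times C^3\times S^m(r)$, with $C^3\times S^m\subseteq U$.

Apply Corollary \ref{C:REPLACE} to the factor $C^3\times S^m(r)$, leaving the factor $S^{p-1}$ as it is. The Ricci curvature of $P$ stays positive. Now there is a disc $\Delta^q\subseteq U$ such that
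\[ V=P\setminus(S^{p-1}\times\Delta^\circ) \]
is bounded by a product of round spheres with $\II\geq0$. By the disc theorem \cite{Pa60}, after composing the parametrization of $\Delta$ with a reflection if necessary, a compactly supported diffeomorphism of $U$ carries it to that of $\{0\}\times D^q$. The product of this diffeomorphism with the identity of $S^{p-1}$ identifies $V$ with $\pi^{-1}(B_0)$, compatibly with the parametrizations of the boundaries.

Any other trivialization of $E$ over the disc changes the boundary parametrization, up to isotopy, by a constant element of $\mathrm O(q)$. This is an isometry of $\partial V$, so Proposition \ref{P:NECK} applies for every choice.
\end{proof}

\begin{remark}\label{R:SHARP}
Let $p,q\geq3$ and let $B$ be closed and connected with $\pi_1(B)\neq1$. The product $M=S^{p-1}(\rho)\times\R P^q$ satisfies (S1) and (S2) with $N=R=1$ for every $\rho>0$. By van Kampen's theorem, $\pi_1(\hat M)\cong\Z/2*\pi_1(B)$, which is infinite. Hence $\hat M$ has no metric of positive Ricci curvature and, by Proposition \ref{P:LOTT}, no weighted metric of $\Ric_f>0$. So neither Theorem \ref{T:A} nor Theorem \ref{T:B} holds for any such base.
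\end{remark}

\section{Applications}\label{S:APP}

\subsection{Weighted Metrics of Positive Ricci Curvature}

\begin{proof}[Proof of Theorem \ref{T:D}]
(1) View the unit sphere $S^n$ as a disc $X$ containing $C^n$ in its interior, with one $n$-handle attached. By Theorem \ref{T:C}, $X$ has an admissible weighted metric that is round with $f=0$ on $C^n$. Embed $X$ in $\intr(Y)$ and apply Proposition \ref{P:COBORDISM} to $W=Y\setminus X^\circ$. The result contains $C^n$, and in particular a hemisphere, with $f=0$. We note for later use that this argument works for any compact simply-connected $Y$.

(2) Let $Z_2$ be the union of the handles of index at most $2$ in a handle decomposition of $Z$. Then $\pi_1(Z_2)\cong\pi_1(Z)$, and $Z_2$ has an admissible weighted metric $(g,f)$ by Theorem \ref{T:C}. Since $Z_2$ has the homotopy type of a $2$-complex, there is a map $\varphi\colon Z_2\to Y$ inducing an isomorphism on $\pi_1$. For the same reason, and because $n-\dim Z\geq2$, there is a vector bundle $\xi$ over $Z_2$ with $TZ_2\oplus\xi\cong\varphi^*TY$.

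We claim that $X=D(\xi)$, with corners rounded, has an admissible weighted metric. Give the total space of $\xi$ a connection metric with Euclidean fibers and the weight $f+|y|^2$, where $|y|$ is the fiber norm. Along the zero section the weighted Ricci tensor is $\Ric_f\oplus2|dy|^2>0$, and the face over $\partial Z_2$ has second fundamental form $\II_{\partial Z_2}\oplus0$. The hypersurfaces $\{|y|=\delta\}$ have $\II\geq0$.

Let $\psi$ be a function on $Z_2$ with positive outward derivative along the boundary, and multiply the metric by $e^{2\eta(\psi+|y|^2)}$. For small $\eta>0$ the weighted Ricci tensor stays positive along the zero section. By \eqref{EQ:CONF_II}, the face over $\partial Z_2$ now has $\II>0$ along the zero section, and every $\{|y|=\delta\}$ has $\II>0$. Restricting to $\{|y|\leq\delta\}$ for small $\delta$ and rounding proves the claim.

The $n$-manifold $X$ has only handles of index at most $2$, and its tangent bundle is the pullback of $TY$. By Hirsch's immersion theory \cite{Hi61}, the map $X\to Z_2\to Y$ is homotopic to an immersion into $\intr(Y)$. Since $n\geq5$, general position makes it injective on a $2$-dimensional spine, and hence an embedding on a smaller copy of $X$ around the spine.

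Set $W=Y\setminus X^\circ$. Turning the handles upside down, $X$ is built from $\partial X$ by handles of index at least $n-2\geq3$. Thus $\partial X$ and $W$ are connected, and the maps $\pi_1(\partial X)\to\pi_1(X)$ and $\pi_1(W)\to\pi_1(Y)$ are isomorphisms. Hence so is $\pi_1(\partial X)\to\pi_1(W)$, and Proposition \ref{P:COBORDISM} finishes the proof.
\end{proof}

By the theorem of Lichnerowicz, part (1) includes manifolds without positive scalar curvature, namely all closed simply-connected spin manifolds of dimension $4j\geq8$ with non-zero $\hat A$-genus. Our argument does not extend to $n=4$, where the attaching circles of the $2$-handles can be knotted and linked.

\subsection{Riemannian Metrics of Positive Ricci Curvature}

Every finite group $\Gamma$ embeds in some $\mathrm{SU}(d)$ with $d\geq2$. The quotient $\mathrm{SU}(d)/\Gamma$ has positive Ricci curvature and fundamental group $\Gamma$. So Theorem \ref{T:D}(2) applies to all compact connected manifolds with fundamental group $\Gamma$ and dimension at least $d^2+1$.

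\begin{proof}[Proof of Theorem \ref{T:E}]
Clearly (3) implies (2), and (2) implies (1) by the theorem of Bonnet--Myers. Assume (1), and fix $j$ such that $Y=B\times D^j$ has dimension $n\geq5$ and an admissible weighted metric. If $m+1\geq\dim B+j$, every vector bundle of rank $m+1$ over $B$ splits as $\xi\oplus\R^j$. Its sphere bundle is then $\partial D(\xi_Y)$, where $\xi_Y$ is the pullback of $\xi$ to $Y$. Lemma \ref{L:CLOSE} gives (3) once $m-j\geq m_0$.

If $B$ is simply-connected, we use the weighted metric on $Y$ from the proof of Theorem \ref{T:D}(1), take $K=C^n$, and choose the connection to be trivial over $K$. The total space then contains the Riemannian product $C^n\times S^{m-j}(r)$. Corollary \ref{C:REPLACE} and a rescaling produce a core metric.
\end{proof}

Finally, when the dimension is allowed to grow, positive Ricci curvature imposes no condition on the homotopy type in a fixed range of degrees beyond finiteness of the fundamental group.

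\begin{corollary}
Let $T$ be a finite connected CW complex with finite fundamental group. For every $j$ there is a closed manifold of positive Ricci curvature that admits a $j$-connected map to $T$.
\end{corollary}
\begin{proof}
Replace $T$ by a homotopy equivalent finite simplicial complex, and let $Y$ be a smooth regular neighborhood of it in a Euclidean space of large dimension. By Theorem \ref{T:D}(2) and Lemma \ref{L:CLOSE}, the manifold $\partial(Y\times D^{m+1})$ admits positive Ricci curvature for large $m$. Its inclusion into $Y\times D^{m+1}\simeq T$ is $m$-connected, because $Y\times\{0\}$ has codimension $m+1$.
\end{proof}

\end{document}
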